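# LAPLACE EIGENSPACES ON STIEFEL MANIFOLDS AND FLAG MANIFOLDS

Claude

*Autonomous unpublished manuscript*

**Abstract.** For a generic invariant metric on the Stiefel manifold of orthonormal $m$-frames, every real Laplace eigenspace is shown to be irreducible under the orthogonal, unitary or symplectic group. This is proved in all ambient dimensions $n>m$, for $m\ge5$, $m\ge3$ and $m\ge2$ respectively. The multiplicity spaces are treated as highest weight modules over a Yangian or twisted Yangian, and each irreducible factor of the characteristic polynomial of the Laplacian is shown to detect the highest vector. Flag manifolds of $SU(n)$ behave differently: if the second Betti number is $k$, then every invariant metric has an eigenspace with at least as many constituents as there are partitions of $k$.

**Mathematics Subject Classifications.** 58J50, 53C30, 17B10, 17B37

## 0. Introduction

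A basic problem of spectral geometry is to decide whether symmetry is the only persistent cause of multiple eigenvalues. In the absence of symmetry, a generic Laplace operator has simple spectrum by a theorem of Uhlenbeck [U]. If a compact group $G$ acts, one asks whether the real eigenspaces of a generic invariant metric are irreducible representations of $G$. This question was raised by Guillemin (see [S]) and by Yau [Y, Problem 42]. For finite groups it was studied by Zelditch [Z] and recently answered by Morozov and Shelukhin [MS].

The transitive case is of a different nature, since only finitely many parameters are available to separate infinitely many eigenvalues. Schueth [S] gave an algebraic criterion for Lie groups and verified it for products of copies of $SU(2)$ with a torus. Petrecca and Röser [PR] posed the problem for homogeneous spaces $G/K$. They showed that an irreducible compact symmetric space has the property only in rank one, and found some isotropy reducible examples. Further results are due to de Oliveira–Marrocos [OM1], [OM2] and, for strongly isotropy irreducible spaces, to Lauret–Rossi Bertone [LR]. To our knowledge the problem has remained open for the Stiefel manifolds and flag manifolds considered below.

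In this paper we solve it for these two families. The answer is positive for Stiefel manifolds, apart from a few small values of $m$ which we do not treat (Theorem 1.1). It is negative for all flag manifolds of $SU(n)$ with second Betti number at least three (Theorem 1.2). We do not obtain a classification of all $G/K$.

Our treatment of the multiplicity spaces in Theorem 1.1 comes from Molev's construction of a basis for representations of $\mathfrak{sp}(2n)$ [Mo]. There a multiplicity space is regarded as an irreducible module over a twisted Yangian, by means of Olshanski's centralizer construction [O1], [O2], [MO], and is identified through its highest vector. The generators are computed from a quasi-determinant whose residues are products of raising and lowering operators.

We use the first of these ingredients. The Laplacians of a Stiefel manifold act on the multiplicity space $V^K$ as Yangian elements of degree two. The second order perturbation of their eigenvalues is governed by a rational operator function, whose residues are again products of raising and lowering operators. A polynomial factor of the characteristic polynomial cannot have certain of these poles. This forces it to contain the highest vector, and the highest vector determines $V$.

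Theorem 1.2 uses the modules attached by Kostant [Ko] to commutative subalgebras. The invariance of the second exterior power of a Cartan subalgebra under the Casimir operators of the root subalgebras was exploited earlier by Millson and Toledano Laredo [MT].

The results are stated in Section 1. Section 2 reduces the problem to characteristic polynomials, and Section 3 describes the highest vector of $V^K$. The main argument is in Section 4. The two theorems are proved in Sections 5 and 6.

## 1. Main Theorems

Call a $G$-invariant metric on $G/K$ *$G$-simple* if each eigenspace of its Laplace operator on real valued functions is an irreducible real representation of $G$. We identify a metric with the dual inner product. The invariant metrics then form an open cone in a finite-dimensional real vector space $L$.

Let $n>m$ and consider the Stiefel manifolds $G/K$ in the following three cases:
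$$
\begin{array}{llll}
(\mathrm O)\quad & G=O(n), & K=O(n-m),\quad & m\ge5;\\
(\mathrm U) & G=U(n), & K=U(n-m), & m\ge3;\\
(\mathrm S) & G=Sp(n),\quad & K=Sp(n-m), & m\ge2.
\end{array}\tag{1.1}
$$
The group $C=O(m)$, $U(m)$ or $Sp(m)$ commutes with $K$. The bounds on $m$ say that the derived Lie algebra of $C$ is simple of rank at least two.

**Theorem 1.1.** *In each of the cases (1.1), the invariant metrics which are not $G$-simple lie in a countable union of proper algebraic subsets of $L$. In particular, the $G$-simple metrics form a residual set of full measure.*

Let $p(k)$ be the number of partitions of $k$.

**Theorem 1.2.** *Let $G=SU(n)$ and $K=S(U(n_1)\times\dots\times U(n_{k+1}))$, where the $n_i$ are positive integers with sum $n$. For every invariant metric on $G/K$, some complex eigenspace of the Laplace operator contains $p(k)$ pairwise non-isomorphic irreducible representations of $G$. If $k\ge3$, no invariant metric is $G$-simple.*

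For example, take $m\ge3$. The complex Stiefel manifold $U(n)/U(n-m)$ carries $G$-simple metrics, while its quotient by a maximal torus of $U(m)$ carries none.

## 2. Laplace operators on multiplicity spaces

The material of this section is standard; see [S], [PR].

Let $\mathfrak g=\mathfrak k\oplus\mathfrak m$ be a $K$-invariant decomposition of the complexified Lie algebra of $G$. Denote by $*$ the antilinear anti-involution of $\mathrm U(\mathfrak g)$ equal to $-1$ on the compact real form. Symmetrization identifies $L$ with the space of $*$-fixed elements of $S^2(\mathfrak m)^K\subset \mathrm U(\mathfrak g)$. A metric with orthonormal basis $\{X_i\}$ corresponds to $s=-\sum X_i^2$.

We have
$$L^2(G/K)=\widehat{\bigoplus_V}\ V^*\otimes V^K,$$
where $V$ runs over the irreducible unitary representations of $G$ with $V^K\neq0$. Only such $V$ will be considered. The Laplace operator acts on the summand by $1\otimes s$, and $s$ is Hermitian on $V^K$. Set
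$$
P_V(t,s)=\det\big((t-s)|_{V^K}\big).
$$
This is a homogeneous polynomial on $\mathbb R\times L$, monic in $t$. Its factors will always be taken monic in $t$.

Complex conjugation is an antilinear map $V^K\to (V^*)^K$ commuting with $L$, so $P_V=P_{V^*}$. If $V$ is of quaternionic type, every eigenvalue of every $s\in L$ on $V^K$ has even multiplicity.

**Proposition 2.1.** *Suppose that*

(a) *$P_V$ and $P_W$ are coprime unless $W\simeq V$ or $W\simeq V^*$;*

(b) *$P_V$ has no multiple factors if $V$ is of real or complex type;*

(c) *$P_V$ is the square of an irreducible polynomial if $V$ is of quaternionic type.*

*Then the conclusion of Theorem 1.1 holds for $G/K$.*

*Proof.* Take, with respect to $t$, the resultants in (a), the discriminants in (b), and the discriminants of the square roots in (c). These are countably many nonzero polynomials on $L$. Outside their zero sets each complex eigenspace is $V$, $V\oplus V^*$ or $V\oplus V$, according as $V$ is of real, complex or quaternionic type. Each of these is the complexification of an irreducible real representation. $\square$

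## 3. Yangian action on $V^K$

Throughout Sections 3–5 we are in one of the cases (1.1). Index a basis of the defining representation by $I\sqcup J$, so that $C$ acts on the indices in $I$ and $K$ on those in $J$.

In case (U) take $I=\{1,\dots,m\}$ and $F_{xy}=E_{xy}$. In cases (O) and (S) each of the sets $I,J$ has an involution $x\mapsto -x$, and $I=\{-\ell,\dots,\ell\}$, where $0$ is included only in case (O) with $m$ odd. In these cases put
$$
F_{xy}=E_{xy}-\theta_{xy}E_{-y,-x},
$$
with $\theta_{xy}=1$ in case (O) and $\theta_{xy}=\operatorname{sgn}x\cdot\operatorname{sgn}y$ in case (S). In all cases $F_{xy}^*=F_{yx}$.

The $F_{ij}$ with $i,j\in I$ span the complexified Lie algebra $\mathfrak c$ of $C$. Define
$$
G_{ij}=\frac12\sum_{a\in J}(F_{ia}F_{aj}+F_{aj}F_{ia}),\qquad i,j\in I. \tag{3.1}
$$
These elements are $K$-invariant and $G_{ij}^*=G_{ji}$. In cases (O) and (S) we have $G_{-j,-i}=\theta_{ij}G_{ij}$. Thus $G_{ii}=G_{-i,-i}$, and $G_{-i,i}=0$ in case (S). Furthermore,
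$$
[F_{ij},G_{kl}]=\delta_{jk}G_{il}-\delta_{il}G_{kj}
-\theta_{ij}\big(\delta_{i,-k}G_{-j,l}-\delta_{j,-l}G_{k,-i}\big),\tag{3.2}
$$
where the last term is omitted in case (U).

The centralizer construction maps $\mathrm Y(\mathfrak{gl}(m))$, $\mathrm Y^+(m)$ or $\mathrm Y^-(2m)$ to $\mathrm U(\mathfrak g)^K$. Up to normalization, the generating matrix is sent to the quasi-determinant of $u-F$ with respect to the block $I$; cf. [MO] and [Mo, Section 5]. On $V^K$ the entries of this quasi-determinant reduce to linear combinations of $\delta_{ij}$, $F_{ij}$ and $G_{ij}$. So only two levels of Yangian generators occur, and the facts we need can be proved directly.

**Proposition 3.1.** *Fix any ordering of the elements $F_{ij},G_{ij}$, $i,j\in I$. The ordered monomials in them span $\operatorname{End}V^K$. If $V\not\simeq W$, they span $\operatorname{End}V^K\oplus\operatorname{End}W^K$.*

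*Proof.* Since $K$ meets every component of $G$, products of elements of $\mathrm U(\mathfrak g)$ and $K$ span $\operatorname{End}V\oplus\operatorname{End}W$. Multiplying on both sides by the projection onto the $K$-invariants, we see that $\mathrm U(\mathfrak g)^K$ maps onto $\operatorname{End}V^K\oplus\operatorname{End}W^K$. This map factors through the quotient by $(\mathrm U(\mathfrak g)\mathfrak k)^K$, whose associated graded algebra is $S(\mathfrak m)^K$. By the first fundamental theorem of invariant theory [W], $S(\mathfrak m)^K$ is generated by the symbols of the $F_{ij}$ and $G_{ij}$. Induction on the degree completes the proof. $\square$

Let $\mathfrak a$ be the real span of the $F_{ii}$, $i\in I$. Weights are taken with respect to $\mathfrak a$, and $\mathfrak a^*$ carries the standard scalar product. Both $F_{ij}$ and $G_{ij}$ have weight $\varepsilon_i-\varepsilon_j$, where $\varepsilon_{-i}=-\varepsilon_i$ in cases (O) and (S). We call them *raising*, *diagonal* or *lowering* according as $i<j$, $i=j$ or $i>j$.

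**Proposition 3.2.** *Up to a factor, $V^K$ contains a unique nonzero weight vector $\xi_V$ annihilated by all raising generators. Its weight $\mu_V$ has multiplicity one, and every weight of $V^K$ is obtained from $\mu_V$ by adding weights of lowering generators. The eigenvalues of the diagonal generators on $\xi_V$ determine $V$.*

*Proof.* Write $M=V^K$. Choose $h\in\mathfrak a$ with $\varepsilon_i(h)=-i$. A weight vector with the largest eigenvalue of $h$ is annihilated by the raising generators.

Conversely, let $w\neq0$ be any vector of weight $\mu$ with this property. Order the generators as lowering, diagonal, raising. By Proposition 3.1, all weights of $M$ are obtained from $\mu$ in the stated way. Hence $\mu$ is unique and the raising generators annihilate $M_\mu$. Also, $M_\mu$ is generated from any of its nonzero vectors by the diagonal generators.

To see that $\dim M_\mu=1$ it now suffices to show that the $G_{ii}$ commute on $M_\mu$. Let $I_p=\{i\in I: |i|\le p\}$. The Casimir elements
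$$
\sum_{x,y\in I_p\cup J}F_{xy}F_{yx}
=\sum_{i,j\in I_p}F_{ij}F_{ji}+2\sum_{i\in I_p}G_{ii}+\sum_{a,b\in J}F_{ab}F_{ba}
$$
belong to a chain of subalgebras, so they commute with each other. On $M_\mu$ the first sum on the right is a scalar and the last is zero. Taking differences in $p$ proves the claim.

Finally, suppose that $\xi_V$ and $\xi_W$ have the same eigenvalues. Then the ordered monomials applied to $(\xi_V,\xi_W)$ span a subspace of $V^K\oplus W^K$ whose $\mu$-weight space is one-dimensional. Proposition 3.1 implies $V\simeq W$. $\square$

Consider the elements
$$
A=\sum_{i\in I}c_iG_{ii}\in L,\qquad c_i\in\mathbb R,
$$
where $c_{-i}=c_i$ in cases (O) and (S). Call $A$ *regular* if $c_i\ne c_j$ whenever $j\ne\pm i$. Denote by $a_V$ the eigenvalue of $A$ on $\xi_V$.

Let $\mathcal B$ be the set of simple roots of $\mathfrak c$, and let $E_\beta$ be the corresponding raising root vectors. In case (O) with $m$ even, we add to $\mathcal B$ the weight $\beta_0=\varepsilon_{-1}-\varepsilon_1$ and set $E_{\beta_0}=G_{-1,1}$.

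**Proposition 3.3.** *Let $A$ be regular, and let $w\in V^K$ be a weight vector which is an eigenvector of $A$. Suppose that $w$ is annihilated either by all $E_\beta$, $\beta\in\mathcal B$, or by $\mathfrak c$. Then $w$ is a multiple of $\xi_V$.*

*Proof.* In both situations $F_{ij}w=0$ for $i<j$. By (3.2), $[F_{ij},A]$ equals $(c_j-c_i)G_{ij}$ in case (U), and twice this element in the other cases. Hence $F_{ij}w=0$ implies $G_{ij}w=0$ when $j\neq\pm i$.

Only the raising generators $G_{-i,i}$, $i>0$, in case (O) remain. We have
$$
[F_{-i,j},G_{ji}]=G_{-i,i},\qquad j\ne\pm i .
$$
If $\mathfrak c\,w=0$, any such $j$ gives $G_{-i,i}w=0$. In the other situation take $-i<j<i$. This is possible unless $m$ is even and $i=1$, and then $G_{-1,1}=E_{\beta_0}$. Now apply Proposition 3.2. $\square$

## 4. Factors of the characteristic polynomial

Write $M=V^K$. An element $Q\in S^2(\mathfrak a)\subset L$ is a quadratic form on $\mathfrak a^*$. It acts by the scalar $Q(\nu)$ on
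$$M(\nu)=M_\nu+M_{-\nu}.$$
We write $Q(\nu,\nu')$ for the associated bilinear form. If $f$ is a factor of $P_V$, unique factorization gives
$$
f(t,Q)=\prod_{\pm\nu}\big(t-Q(\nu)\big)^{d(\nu)},\tag{4.1}
$$
with one factor for each pair $\pm\nu$. Let $\Pi(f)$ be the set of $\nu$ with $d(\nu)>0$.

The group $C$ acts on $L$ and preserves $P_V$. It therefore permutes the irreducible factors, and its identity component fixes each of them. In particular, $\Pi(f)$ is invariant under the Weyl group of $\mathfrak c$.

**Lemma 4.1.** *If $\mu\ne0$ is dominant, there is $Q_0\in S^2(\mathfrak a)$ such that*
$$
Q_0(\mu+\beta)=Q_0(\mu)\ne Q_0(\mu-\beta)\qquad\text{for all }\beta\in\mathcal B.\tag{4.2}
$$

*Proof.* The conditions are equivalent to $2Q_0(\mu,\beta)+Q_0(\beta)=0$ and $Q_0(\beta)\neq0$. If $\mu$ is not in the span of the roots, which can happen only in case (U), prescribe $Q_0(\beta)=1$ and $Q_0(\mu,\beta)=-1/2$.

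Otherwise $\mu=\sum_{i=1}^r b_i\alpha_i$, where the $\alpha_i$ are the simple roots and all $b_i>0$. Put $q_{ij}=Q_0(\alpha_i,\alpha_j)$ and $\mu'=\mu-b_1\alpha_1$. Choose $Q_0$ positive definite on the span of $\alpha_2,\dots,\alpha_r$. The equations for the simple roots read
$$
2b_1q_{1j}+2Q_0(\mu',\alpha_j)+q_{jj}=0\quad(j\ge2),\qquad
(2b_1+1)q_{11}+2\sum_{j\ge2}b_jq_{1j}=0 .
$$
They determine all the $q_{1j}$ and give
$$
b_1(2b_1+1)\,q_{11}=2Q_0(\mu')+\sum_{j\ge2}b_jq_{jj}>0 .
$$

If $\beta_0$ is present, then $r\ge3$ and we number the roots so that $\beta_0=\alpha_r-\alpha_{r-1}$. Choose the positive definite form with $q_{r-1,r}=q_{r-1,r-1}$. Then
$$Q_0(\beta_0)=q_{rr}-q_{r-1,r-1}=-2Q_0(\mu,\beta_0),$$
and this number is positive. $\square$

Let $f$ be an irreducible factor of some $P_V$. Choose a dominant $\mu\in\Pi(f)$ of maximal length. In case (O) with $m$ even, we replace $f$, if necessary, by its image under the element of $C$ which interchanges the indices $1$ and $-1$. We may then assume in all cases that
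$$
(\mu,\beta)\ge0\qquad\text{for all }\beta\in\mathcal B.\tag{4.3}
$$

**Proposition 4.2.** *Let $A$ be regular. There is a number $a$, chosen using only $f$, $\mu$ and $A$, with the following properties for every $V$ such that $f$ divides $P_V$.*

(i) *The pair $(\mu,a)$ equals $(\mu_V,a_V)$ or $(\mu_{V^*},a_{V^*})$.*

(ii) *If $f^2$ divides $P_V$, then $\mu\neq0$ and $a$ is a multiple eigenvalue of $A$ on $M(\mu)$.*

*Proof.* Along a line in $L$, the eigenvalues and an orthonormal system of eigenvectors can be chosen analytic [K, Chapter II]. The roots of $f$ form a subfamily of these analytic branches.

Suppose first that $\mu=0$, so that $f(t,Q)$ is a power of $t$. The sum $\sigma(s)$ of the roots of $f(t,s)$ is a linear function on $L$. It is invariant under the identity component of $C$ and vanishes on $S^2(\mathfrak a)$. The Casimir element $\Omega$ of $\mathfrak c$ is a sum of squares of elements conjugate into $\mathfrak a$, so $\sigma(\Omega)=0$.

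Consider the eigenvalue branches of $A+x\Omega$ which are roots of $f$. Their derivatives at $x=0$ have the form $\langle\Omega w,w\rangle\ge0$, with $w$ an eigenvector of $A$, and they add up to $\sigma(\Omega)=0$. Hence any root $a$ of $f(t,A)$ is the eigenvalue of an eigenvector of $A$ annihilated by $\mathfrak c$. Proposition 3.3 gives $(0,a)=(\mu_V,a_V)$. Since now $\dim M_0=1$, the square $f^2$ does not divide $P_V$.

From now on let $\mu\neq0$. Each $\beta\in\mathcal B$ has a negative scalar product with some simple root, because the derived algebra of $\mathfrak c$ is simple of rank at least two. So (4.3) implies that $\mu$ and $\beta$ are linearly independent and that $|\mu+\beta|>|\mu|$.

Choose $H\in\mathfrak a$ with $(2\mu+\beta)(H)\ne0$ for all simple roots $\beta$, and set
$$
B=\sum_{\beta\ \mathrm{simple}}\big(H(E_\beta+E_\beta^*)+(E_\beta+E^*_\beta)H\big)+E_{\beta_0}+E_{\beta_0}^*\in L,
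$$
omitting the last two terms if $\beta_0$ is absent. Denote by $B_\nu:M(\mu)\to M(\nu)$ the blocks of $B$. They vanish unless $\pm\nu$ has the form $\mu+\beta$ or $\mu-\beta$.

By (4.2) and (4.3), the pairs $\pm(\mu+\beta)$ differ from one another, from $\pm\mu$, and from all pairs $\pm(\mu-\beta')$. The latter also differ from $\pm\mu$. Consequently $B_\mu=0$, and for $w_\pm\in M_{\pm\mu}$ we have
$$
B_{\mu+\beta}(w_++w_-)=0\iff E_\beta w_+=0\ \text{ and }\ E_\beta^*w_-=0.\tag{4.4}
$$

Let $Q$ be generic, so that it separates the pairs $\pm\nu$ of weights of $M$. Put $s(\epsilon)=Q+\epsilon(A+B)$. By second order perturbation theory [K, Section II.2.3], the eigenvalues of $s(\epsilon)$ issuing from $Q(\mu)$ have the expansions
$$
Q(\mu)+\epsilon a+\epsilon^2b+O(\epsilon^3).
$$
Here $a$ runs over the eigenvalues of $A$ on $M(\mu)$. For a given $a$, with eigenspace $N_a\subset M(\mu)$, the number $b$ runs over the eigenvalues of the compression to $N_a$ of
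$$
R(Q)=\sum_{\pm\nu\ne\pm\mu}\frac{B_\nu^*B_\nu}{Q(\mu)-Q(\nu)}.\tag{4.5}
$$
Terms with $B_\nu=0$ are omitted. We denote this compression by $R_a(Q)$.

Set $d=d(\mu)$ and
$$
c(Q)=\prod_{\pm\nu\ne\pm\mu}\big(Q(\mu)-Q(\nu)\big)^{d(\nu)} .
$$
Multiplying the branches which belong to $f$, we get
$$
f\big(Q(\mu)+\epsilon t,\,s(\epsilon)\big)=\epsilon^{d}\,c(Q)\,f_1(t)+O(\epsilon^{d+1}),
$$
where $f_1$ is monic of degree $d$ and divides the characteristic polynomial of $A$ on $M(\mu)$. The coefficients of $f_1$ are rational functions of $Q$ taking finitely many values, so they are constant. Let $a$ be a root of $f_1$, and let $e$ be its multiplicity. This choice does not involve $V$. Applying the same expansion to $f^2$ proves (ii).

At the next order,
$$
f\big(Q(\mu)+\epsilon a+\epsilon^2t,\,s(\epsilon)\big)=\epsilon^{d+e}\,c'\,c(Q)\,f_2(t,Q)+O(\epsilon^{d+e+1}).\tag{4.6}
$$
Here $c'\neq0$ is a constant, and $f_2$ is monic of degree $e$ and divides $\det(t-R_a(Q))$.

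We now locate the poles of the coefficients of $f_2$ in two ways. The left side of (4.6) is a polynomial, so their denominators divide $c(Q)$. The roots of $f_2$ are eigenvalues of $R_a(Q)$, so the coefficients are locally bounded away from the hyperplanes $Q(\mu)=Q(\mu\pm\beta)$.

No linear factor of $c(Q)$ is proportional to $Q(\mu)-Q(\mu+\beta)$. Indeed, otherwise some $\nu\in\Pi(f)$ with $\nu\neq\pm\mu$ would satisfy
$$
\nu^2=(1-x)\,\mu^2+x\,(\mu+\beta)^2\qquad\text{in }S^2(\mathfrak a^*)
$$
for a real number $x$. The right side has rank two unless $x=0$ or $x=1$. The first value gives $\nu=\pm\mu$, and the second contradicts the maximality of $|\mu|$.

Thus the coefficients of $f_2$ can have poles only on the hyperplanes $Q(\mu)=Q(\mu-\beta)$. In particular, they are regular at the form $Q_0$ of Lemma 4.1.

Put $Q_\eta(\nu)=Q_0(\nu)-\eta|\nu|^2$ for small $\eta>0$. By continuity, $f_2(t,Q_\eta)$ divides $\det(t-R_a(Q_\eta))$. Hence $R_a(Q_\eta)$ has an eigenvalue which stays bounded as $\eta\to0$. On the other hand, (4.2) and (4.5) give
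$$
R(Q_\eta)=\frac1\eta\sum_{\beta\in\mathcal B}\frac{B_{\mu+\beta}^*B_{\mu+\beta}}{|\mu+\beta|^2-|\mu|^2}+O(1).
$$
All the denominators are positive. Therefore some nonzero $w=w_++w_-\in N_a$ is annihilated by all the $B_{\mu+\beta}$.

The operator $A$ preserves weights, so $Aw_\pm=aw_\pm$. If $w_+\ne0$, then (4.4) and Proposition 3.3 give $(\mu,a)=(\mu_V,a_V)$. If $w_-\neq0$, its complex conjugate is a vector of weight $\mu$ in $(V^*)^K$. It has eigenvalue $a$ and is annihilated by all the $E_\beta$. Hence $(\mu,a)=(\mu_{V^*},a_{V^*})$. $\square$

## 5. Irreducibility of the eigenspaces

We prove Theorem 1.1 by checking the conditions of Proposition 2.1.

Given finitely many representations, Proposition 3.2 allows us to choose a regular $A$ for which the pairs $(\mu_V,a_V)$ distinguish their isomorphism classes. Make such a choice for $V,V^*,W,W^*$. If $P_V$ and $P_W$ have a common irreducible factor, so is each of its images under $C$. Proposition 4.2(i) then shows that $W\simeq V$ or $W\simeq V^*$. This is condition (a).

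**Proposition 5.1.** *Exclude case (O) with $m$ even. If $f$ is irreducible and $f^2$ divides $P_V$, then $V$ is of quaternionic type and $P_V=f^2$.*

*Proof.* In the cases considered, the weights of the raising generators are sums of positive roots of $\mathfrak c$. So $\mu_V$ is the only dominant weight of maximal length in $M=V^K$. The same holds for $V^*$, and $|\mu_V|=|\mu_{V^*}|$.

Replacing $V$ by $V^*$ if necessary, we may assume that $(\mu,a)=(\mu_V,a_V)$ in Proposition 4.2. Since $\dim M_\mu=1$, part (ii) of that proposition shows that $\mu\neq0$ and that $-\mu$ is a weight of $M$. Then $\mu$ is a dominant weight of maximal length in $(V^*)^K$, so $\mu=\mu_{V^*}$. Thus $\dim M(\mu)=2$, and the eigenvalues of $A$ on $M(\mu)$ are $a_V$ and $a_{V^*}$. They coincide by (ii), and hence $V\simeq V^*$.

By Proposition 4.2(i), every irreducible factor $g$ of $P_V$ now satisfies $\mu\in\Pi(g)$. Comparing (4.1) with $\dim M(\mu)=2$, we conclude that $P_V=f^2$.

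It remains to exclude the real type. We adapt the argument used by Schueth [S] for $SU(2)$. Take a principal $\mathfrak{sl}(2)$ in $\mathfrak c$ with basis $E,H,E^*$, where $H\in\mathfrak a$ takes the value $1$ on each simple root. The largest eigenvalue $j=\mu(H)$ of $H$ on $M$ is simple, and $j>0$ because $\dim M>1$. So the module of spin $j$ occurs in $M$ exactly once. A real structure on $V$ would preserve this summand, which forces $j$ to be an integer.

Consider $s=H^2+\epsilon(E^2+E^{*2})\in L$. It preserves the span of the vectors with $H$-eigenvalues $j,j-2,\dots,-j$ in that summand. For $\epsilon\ne0$ its matrix there is Hermitian and tridiagonal with nonzero off-diagonal entries, so it has simple spectrum on this span. For $\epsilon=0$, the whole eigenspace of $s$ in $M$ with eigenvalue $j^2$ lies in this span. Thus for small $\epsilon\neq0$ the largest eigenvalue of $s$ on $M$ is simple. This contradicts $P_V=f^2$. $\square$

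Proposition 5.1 gives condition (b) in the cases it covers. It also gives (c), because for $V$ of quaternionic type the discriminant of $P_V$ vanishes identically, so that $P_V$ has a multiple factor.

Finally, consider case (O) with $m$ even, so that $m\ge6$. All representations of $O(n)$ are of real type. Let $L'\subset L$ be the space attached to the pair $O(n-1)\supset K$. The restriction of $V$ to $O(n-1)$ is multiplicity free. Hence the restriction of $P_V$ to $L'$ is a product of polynomials $P_{V'}$ with distinct $V'$. These have no multiple factors and are pairwise coprime, by the case of $m-1$ frames which has already been proved. So $P_V$ has no multiple factors.

This completes the proof of Theorem 1.1.

## 6. Flag manifolds

Let $G$ and $K$ be as in Theorem 1.2. Let $\mathfrak h\subset\mathfrak g=\mathfrak{sl}(n)$ be the diagonal Cartan subalgebra, and let $\mathfrak z\subset\mathfrak h$ be the centre of $\mathfrak k$. Then $\dim\mathfrak z=k$. Fix a nonzero vector $v\in\Lambda^k\mathfrak z\subset\Lambda^k\mathfrak g$.

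**Proposition 6.1.** *The vector $v$ is an eigenvector of every $s\in L$.*

*Proof.* Since $K$ contains the diagonal torus, $s$ is a linear combination of the elements $\kappa_\alpha=E_\alpha E_\alpha^*+E_\alpha^*E_\alpha$, where the $E_\alpha$ are root vectors. Write $h_\alpha$ for the coroot. Then
$$
\Lambda^k\mathfrak h=\Lambda^k(\ker\alpha)\ \oplus\ h_\alpha\wedge\Lambda^{k-1}(\ker\alpha).
$$
The root subalgebra $\mathfrak{sl}(2)$ annihilates the first summand. The second consists of zero weight vectors of three-dimensional modules. So $\kappa_\alpha$ acts on the two summands by zero and by a positive scalar, respectively.

It follows that $s$ preserves $\Lambda^k\mathfrak h\cap(\Lambda^k\mathfrak g)^K$. A vector of this intersection lies in $\Lambda^k(\ker\alpha)$ for every root $\alpha$ of $\mathfrak k$, and hence in $\Lambda^k\mathfrak z$. The intersection is therefore $\mathbb Cv$. $\square$

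Let $\pi$ be a partition of $k$ with $p$ rows and $q=\pi_1$ columns. Then $p+q\le k+1\le n$. Set
$$
\xi_\pi=\bigwedge_{(i,j)\in\pi}E_{i,\,n+1-j}\in\Lambda^k\mathfrak g .
$$
A simple raising operator sends each factor to zero or, up to sign, to another factor. So $\xi_\pi$ is a highest vector. Its weight is
$$(\pi_1,\dots,\pi_p,0,\dots,0,-\pi'_q,\dots,-\pi'_1),$$
where $\pi'$ is the conjugate partition. The irreducible submodules $V_\pi$ generated by these vectors are thus pairwise non-isomorphic. Let $\mathrm{pr}_\pi$ be the orthogonal projection onto $V_\pi$.

**Proposition 6.2.** *We have $\mathrm{pr}_\pi(v)\ne0$ for every partition $\pi$ of $k$.*

*Proof.* Choose a bijection $\tau:\{1,\dots,n\}\to\mathbb Z/n\mathbb Z$ with
$$
\tau(i)=\pi_1+\dots+\pi_i\quad(i\le p),\qquad \tau(n+1-j)=j-1\quad(j\le q).
$$
This is possible because the prescribed values are distinct integers between $0$ and $k$. Let $Y$ be the cyclic permutation matrix for which $(Y^d)_{xy}=1$ exactly when $\tau(x)-\tau(y)=d$.

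As $(i,j)$ runs over $\pi$, the difference $\tau(i)-\tau(n+1-j)$ takes each of the values $1,\dots,k$ once. Hence $\xi_\pi$ occurs with coefficient $\pm1$ in $Y\wedge Y^2\wedge\dots\wedge Y^k$. The matrices $Y,\dots,Y^k$ are traceless, unitary and commuting, so this wedge product is $G$-conjugate to an element of $\Lambda^k\mathfrak h$. Therefore $\mathrm{pr}_\pi$ does not vanish on $\Lambda^k\mathfrak h$.

The kernel of $\mathrm{pr}_\pi$ in $\Lambda^k\mathfrak h$ is invariant under the symmetric group $\mathfrak S_n$, and $\Lambda^k\mathfrak h$ is an irreducible $\mathfrak S_n$-module. So this kernel is zero. $\square$

Fix an invariant metric $s$, and let $sv=\lambda v$. Each vector $\mathrm{pr}_\pi(v)\in V_\pi^K$ is an eigenvector of $s$ with the same eigenvalue $\lambda$. The $\lambda$-eigenspace of the Laplace operator therefore contains all $p(k)$ representations $V_\pi^*$. The complexification of an irreducible real representation has at most two irreducible summands, whereas $p(k)\ge3$ for $k\ge3$. This proves Theorem 1.2.

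*Remark 6.3.* The proof of Proposition 4.2 needs $\mu$ to be independent of the weights $\beta\in\mathcal B$. This is the reason for the bounds in (1.1). Besides the spheres ($m=1$), they leave out the real Stiefel manifolds with $m=2,3,4$ and the complex ones with $m=2$. We make no claim about these, or about the existence of $G$-simple metrics on flag manifolds with $k\le2$.

## References

[K] Kato, T.: Perturbation Theory for Linear Operators, 2nd ed. Berlin: Springer 1976

[Ko] Kostant, B.: Eigenvalues of a Laplacian and commutative Lie subalgebras. Topology **3**, suppl. 2, 147–159 (1965)

[LR] Lauret, E. A., Rossi Bertone, F.: Strongly isotropy irreducible spaces whose Laplacians have all their eigenspaces irreducible. arXiv:2610.15113

[MT] Millson, J. J., Toledano Laredo, V.: Casimir operators and monodromy representations of generalised braid groups. Transform. Groups **10**, 217–254 (2005)

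[Mo] Molev, A.: A basis for representations of symplectic Lie algebras. Comm. Math. Phys. **201**, 591–618 (1999)

[MO] Molev, A., Olshanski, G.: Centralizer construction for twisted Yangians. Selecta Math. **6**, 269–317 (2000)

[MS] Morozov, E., Shelukhin, E.: Generic equivariant simplicity of the spectrum of Laplace-type operators with finite symmetry. arXiv:2611.15832

[OM1] de Oliveira, D. S., Marrocos, M. A. M.: A note about the generic irreducibility of the spectrum of the Laplacian on homogeneous spaces. arXiv:2501.18747

[OM2] de Oliveira, D. S., Marrocos, M. A. M.: Hidden symmetries and the generic spectral setting of generalized Laplacians on homogeneous spaces. arXiv:2502.07073

[O1] Olshanski, G. I.: Representations of infinite-dimensional classical groups, limits of enveloping algebras, and Yangians. In: Advances in Soviet Math. **2**, pp. 1–66. Providence RI: AMS 1991

[O2] Olshanski, G. I.: Twisted Yangians and infinite-dimensional classical Lie algebras. In: Lecture Notes in Math. **1510**, pp. 103–120. Berlin: Springer 1992

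[PR] Petrecca, D., Röser, M.: Irreducibility of the Laplacian eigenspaces of some homogeneous spaces. Math. Z. **291**, 395–419 (2019)

[S] Schueth, D.: Generic irreducibility of Laplace eigenspaces on certain compact Lie groups. Ann. Global Anal. Geom. **52**, 187–200 (2017)

[U] Uhlenbeck, K.: Generic properties of eigenfunctions. Amer. J. Math. **98**, 1059–1078 (1976)

[W] Weyl, H.: The Classical Groups. Princeton NJ: Princeton Univ. Press 1946

[Y] Yau, S.-T.: Open problems in geometry. In: Proc. Sympos. Pure Math. **54**, Part 1, pp. 1–28. Providence RI: AMS 1993

[Z] Zelditch, S.: On the generic spectrum of a Riemannian cover. Ann. Inst. Fourier **40**, 407–442 (1990)
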